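\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ve}{\varepsilon}
\newcommand{\weak}{\stackrel{*}{\rightharpoonup}}
\newcommand{\lapfr}{(-\Delta)^{\frac12}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Compactness and quantization for a nonlocal Liouville-type equation without length bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe the blow-up of solutions to
$$\lapfr\lambda=\kappa e^{\lambda}-1\quad\text{in }S^1$$
assuming only that $\kappa$ is bounded in $L^p$ for some $1<p\le\infty$. The curvature may change sign, and neither the length nor the total curvature is assumed bounded. The main tool is an a priori estimate for $e^{-\lambda}$ with the optimal modulus of continuity. The possible blow-up sets are exactly the Beurling--Carleson sets. If the limit is finite and its conformal factor lies in $L^{p'}$, each blow-up point carries curvature exactly $\pi/p'$. We also treat the equation in $\R$, and we remove the sign condition from the blow-up analysis of Br\'ezis and Merle in the plane.
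\end{abstract}

\tableofcontents

\section{Introduction}

Liouville equations express how curvature changes under a conformal change of metric. In a domain $\Omega\subset\R^2$, the metric $e^{2u}|dx|^2$ has Gauss curvature $K$ when
\begin{equation}\label{plane}
-\Delta u=Ke^{2u}\quad\text{in }\Omega .
\end{equation}
The compactness theory for \eqref{plane} starts with the following result. Throughout the paper $1<p\le\infty$, and $q=p'\in[1,\infty)$ is the conjugate exponent.

\begin{Theorem}[Br\'ezis--Merle \cite{BM}]\label{thBM}
Let $u_k$ solve \eqref{plane} in a bounded domain, with curvatures $K_k\ge0$ and $\|K_k\|_{L^p}+\|e^{2u_k}\|_{L^q}\le C$. Along a subsequence, either $u_k$ is locally bounded, or $u_k\to-\infty$ locally uniformly outside a finite set and $K_ke^{2u_k}\weak\sum_j\alpha_j\delta_{a_j}$ with $\alpha_j\ge2\pi/q$.
\end{Theorem}

Li and Shafrir \cite{LS} showed that $\alpha_j\in4\pi\mathbb N$ if the $K_k$ are continuous and converge uniformly.

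Our subject is the one-dimensional equation
\begin{equation}\label{eq}
\lapfr\lambda=\kappa e^{\lambda}-1\quad\text{in }S^1 .
\end{equation}
Da Lio, Martinazzi and Rivi\`ere \cite{DMR} identified its solutions with the functions $\lambda=\log|\Phi'|$, where $\Phi$ is a holomorphic immersion of the closed disk. The boundary curve has curvature $\kappa$ and length $\int e^\lambda d\theta$. Write $\bar\lambda$ for the mean of $\lambda$. By analysing the pinching of these curves they proved the following.

\begin{Theorem}[\cite{DMR}]\label{thDMR}
Let $(\lambda_k,\kappa_k)$ solve \eqref{eq}, with $\|\kappa_k\|_{L^\infty}\le\bar\kappa$ and $\|e^{\lambda_k}\|_{L^1}\le\bar L$. Along a subsequence $\kappa_ke^{\lambda_k}\weak\mu$, and there are two possibilities. Either $\bar\lambda_k\to-\infty$ and $\mu$ is $2\pi\delta_{a_1}$ or $\pi(\delta_{a_1}+\delta_{a_2})$; or $\lambda_k$ converges outside a finite set $\{a_1,\dots,a_N\}$ and $\mu=\kappa_\infty e^{\lambda_\infty}+\pi\sum_j\delta_{a_j}$.
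\end{Theorem}

They expected the quantization by $\pi$ to fail for curvatures in $L^p$ with $p<\infty$. Da Lio and Martinazzi \cite{DM} later proved a version of Theorem \ref{thDMR} in $\R$, under the same two bounds, and pointed out that its analogue for \eqref{plane} was not known.

We remove the length bound and cover every $p>1$. By a \emph{solution} of \eqref{eq} we mean a distributional one with $\lambda,\kappa e^\lambda\in L^1(S^1)$. If $\kappa\in L^p$, solutions are continuous (see the appendix). A closed set $B\subset S^1$ is a \emph{Beurling--Carleson set} if it is empty or $\log\dist(\cdot,B)\in L^1(S^1)$. Such a set has measure zero but may be uncountable. Here is our main result.

\begin{Theorem}\label{main}
Let $(\lambda_k,\kappa_k)$ solve \eqref{eq}, with
\begin{equation}\label{curv}
\|\kappa_k\|_{L^p(S^1)}\le\bar\kappa .
\end{equation}
Along a subsequence $\kappa_k\weak\kappa_\infty$ in $L^p$, and one of the following holds. Below, $s$ is any finite exponent in $(1,p]$.

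i) $\bar\lambda_k\to-\infty$. There are a set $B=\{a_1,\dots,a_N\}$ with $1\le N\le2q$, and numbers $\alpha_j\ge\pi/q$ with $\sum_j\alpha_j=2\pi$, such that
$$\kappa_ke^{\lambda_k}\to\sum_{j=1}^N\alpha_j\delta_{a_j},\qquad
\lambda_k-\bar\lambda_k\to-\sum_{j=1}^N\frac{\alpha_j}{\pi}\log|z-a_j| .$$
The first limit holds in $\mathcal D'(S^1)$, the second in $L^1(S^1)$ and weakly in $W^{1,s}_{\loc}(S^1\setminus B)$.

ii) $\bar\lambda_k$ is bounded, and $e^{-\lambda_k}\to e^{-\lambda_\infty}$ uniformly on $S^1$ for an integrable function $\lambda_\infty\colon S^1\to(-\infty,+\infty]$. The blow-up set $B=\{\lambda_\infty=+\infty\}$ is a Beurling--Carleson set, and $\lambda_k\rightharpoonup\lambda_\infty$ in $W^{1,s}_{\loc}(S^1\setminus B)$.

If the negative part of $\kappa_\infty e^{\lambda_\infty}$ is integrable, then $B=\{a_1,\dots,a_N\}$ is finite, $\kappa_\infty e^{\lambda_\infty}\in L^1$, $\lambda_k\to\lambda_\infty$ in $L^1$, and
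\begin{equation}\label{limit}
\kappa_ke^{\lambda_k}\to\lapfr\lambda_\infty+1=\kappa_\infty e^{\lambda_\infty}+\sum_{j=1}^N\alpha_j\delta_{a_j}\quad\text{in }\mathcal D'(S^1),
\end{equation}
with $\alpha_j\ge\pi/q$. If $e^{\lambda_\infty}\in L^q$, then \eqref{limit} holds with $\alpha_j=\pi/q$ for every $j$.

iii) $\lambda_k\to+\infty$ uniformly on $S^1$.
\end{Theorem}

No more can be said in case iii), because any sequence of smooth solutions satisfies \eqref{curv} once large enough constants are added to it. Under the bounds of Br\'ezis and Merle, Jensen's inequality excludes iii), Fatou's lemma gives $e^{\lambda_\infty}\in L^q$ in ii), and $\kappa_ke^{\lambda_k}$ is bounded in $L^1$. We obtain the following.

\begin{Corollary}\label{cor}
If in addition $\|e^{\lambda_k}\|_{L^q}\le\bar L$, then along a subsequence either i) holds, or ii) holds with $B$ finite and
$$\kappa_ke^{\lambda_k}\weak\kappa_\infty e^{\lambda_\infty}+\frac{\pi}{q}\sum_{a\in B}\delta_a\quad\text{as measures}.$$
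\end{Corollary}

Theorem \ref{thDMR} is the case $p=\infty$ of this corollary. For $p<\infty$ the quantization by $\pi$ does fail, but it is replaced by quantization by $\pi/q$.

Theorem \ref{main} comes from an estimate for a single solution. Set
$$\omega(r):=r^{1/q}\,(1+|\log r|)^{1+1/q}.$$

\begin{Theorem}\label{apriori}
There is $C=C(p)$ such that every solution of \eqref{eq} with $\kappa\in L^p$ satisfies
\begin{equation}\label{est}
\|e^{-\lambda}\|_{L^\infty}+\sup_{z\ne z'}\frac{|e^{-\lambda(z)}-e^{-\lambda(z')}|}{\omega(|z-z'|)}\le C\big(\|\kappa\|_{L^p}+e^{-\bar\lambda}\big).
\end{equation}
\end{Theorem}

If the size of $\kappa$ is measured with respect to arc length instead of $d\theta$, the quantum $\pi$ survives under a much weaker condition than boundedness.

\begin{Theorem}\label{UI}
Let $(\lambda_k,\kappa_k)$ solve \eqref{eq}, with
\begin{equation}\label{ui}
\lim_{A\to\infty}\ \sup_k\int_{\{|\kappa_k|>A\}}|\kappa_k|e^{\lambda_k}d\theta=0 .
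\end{equation}
Along a subsequence one of the following holds.

i) $\bar\lambda_k\to-\infty$, and $\kappa_ke^{\lambda_k}$ converges in $\mathcal D'(S^1)$ to $2\pi\delta_{a_1}$ or to $\pi(\delta_{a_1}+\delta_{a_2})$.

ii) $\bar\lambda_k$ is bounded and $\lambda_k\to\lambda_\infty\in L^1$ a.e. If $e^{\lambda_\infty}\in L^1$, then $\lambda_k\to\lambda_\infty$ in $L^1$, and \eqref{limit} holds with $\alpha_j=\pi$, for a finite set of points $a_j$ and a function $\kappa_\infty$ with $\kappa_\infty e^{\lambda_\infty}\in L^1$.

iii) $\bar\lambda_k\to+\infty$.
\end{Theorem}

Condition \eqref{ui} follows from a bound on $\int|\kappa_k|^{s}e^{\lambda_k}d\theta$ for any $s>1$, for instance on the elastic energy. The next theorem shows that the preceding results are sharp.

\begin{Theorem}\label{sharp}
Let $1<p\le\infty$.

1. Every choice of points $a_j$ and masses $\alpha_j$ allowed in Theorem \ref{main} i) occurs.

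2. Every Beurling--Carleson set occurs as $B$ in Theorem \ref{main} ii).

3. Every finite set occurs as $B$ in the second case of Corollary \ref{cor}.

4. For every $\gamma\in(0,1)$ there are solutions with $\kappa_k>0$, with $\bar\lambda_k$ and $\|e^{\lambda_k}\|_{L^1}$ bounded, and with $\kappa_ke^{\lambda_k}\weak1-\gamma/2+\pi\gamma\delta_1$. They satisfy \eqref{curv} if $\gamma>1/q$.

5. Estimate \eqref{est} fails for every modulus $\tilde\omega$ with $\liminf_{r\to0}\tilde\omega(r)/\omega(r)=0$.
\end{Theorem}

By part 4, for $p<\infty$ a length bound does not give any quantization, and \eqref{ui} cannot be replaced by a bound on the total curvature.

The proof of Theorem \ref{apriori} is local, and it works equally in dimension two. This gives our last result, where $L_{\frac12}(\R):=L^1(\R,(1+x^2)^{-1}dx)$.

\begin{Theorem}\label{flat}
Let $n=1$, $\Omega=\R$ and $u_k\in L_{\frac12}(\R)$, or let $n=2$, $\Omega\subset\R^2$ a domain and $u_k\in L^1_{\loc}(\Omega)$. Suppose that
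$$(-\Delta)^{\frac n2}u_k=K_ke^{nu_k}\ \text{ in }\Omega,\qquad\|K_k\|_{L^p(\Omega)}+\|e^{nu_k}\|_{L^q(\Omega)}\le C .$$
Along a subsequence $K_k\weak K_\infty$ in $L^p$ and $K_ke^{nu_k}\weak\mu$ as measures in $\Omega$, and there is a finite set $B\subset\Omega$ for which one of the following holds.

i) $u_k\to u_\infty$ in $L^1_{\loc}(\Omega)$ and locally uniformly in $\Omega\setminus B$, and
$$(-\Delta)^{\frac n2}u_\infty=\mu=K_\infty e^{nu_\infty}+\frac{n\pi}{q}\sum_{a\in B}\delta_a .$$

ii) $u_k\to-\infty$ locally uniformly in $\Omega\setminus B$, and $\mu=\sum_{a\in B}\alpha_a\delta_a$ with $\alpha_a\ge n\pi/q$.
\end{Theorem}

For $n=1$ and $p=\infty$ this is the main theorem of \cite{DM}. For $n=2$ it extends Theorem \ref{thBM} to sign-changing curvatures and gives the analogue left open in \cite{DM}.

Several other works are related. Limits of conformal metrics on surfaces, with bounded area and integral curvature bounds, were studied by X.~Chen \cite{Chen} and by J.~Chen and Y.~Li \cite{CL}. Lin and Tarantello \cite{LT} gave examples of blow-up with residual mass, and \cite{JLMR} treats the disk with both curvatures prescribed. Beurling--Carleson sets arise for a different semilinear equation in the work of Ivrii and Nicolau \cite{IN}. Our proof uses three known devices: comparison with a singular barrier, as in Ahlfors' lemma \cite{Ah}; point selection by doubling, as in \cite{PQS}; and the convexity inequality of \cite{CC}. It does not use the geometry of immersed curves.

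Section 2 contains the local estimate. Theorems \ref{main}, \ref{apriori} and \ref{UI} are proved in Section 3, Theorem \ref{sharp} in Section 4, and Theorem \ref{flat} in Section 5. The appendix lists the standard facts we use.

\medskip
\noindent{\bf Notations.} $D_r(y)\subset\C$ is the open disk with centre $y$ and radius $r$, and $D_r=D_r(0)$. We write $f^\pm=\max(\pm f,0)$. The relation $a\simeq b$ means $C^{-1}b\le a\le Cb$.

\section{A local estimate for the conformal factor}

Let $n\in\{1,2\}$. Set $\Sigma=\R\subset\C$ if $n=1$ and $\Sigma=\C$ if $n=2$. Let $\sigma$ be Lebesgue measure on $\Sigma$, and let $I_r(y)=D_r(y)\cap\Sigma$, $I_r=I_r(0)$. The potential
$$P[g](z):=\frac1{n\pi}\int_\Sigma\log\frac1{|z-t|}\,g(t)\,d\sigma(t)$$
satisfies $-\Delta P[g]=\frac2n g\sigma$ in $\mathcal D'(\C)$. Put
$$\omega_n(r):=r^{1/q}(1+|\log r|)^{(1+1/q)/n},$$
so that $\omega_1=\omega$.

\begin{Theorem}\label{local}
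Let $u\in C^0(\bar D_1)$, $u\ge0$, satisfy
$$-\Delta u=\tfrac2n h\sigma\ \text{ in }D_1,\qquad|h|\le fe^{nu}\ \text{ on }I_1,\qquad\|f\|_{L^p(I_1)}\le1 .$$
Then $|e^{-u(x)}-e^{-u(y)}|\le C(p)\,\omega_n(|x-y|)$ for all $x,y\in I_{1/2}$.
\end{Theorem}

We prove a H\"older estimate for each exponent below $1/q$, keeping track of the constant, and then optimize. Fix $0<\ve\le\frac1{2q}$ and set
$$\beta:=\frac1q-\ve\in(0,1),\qquad T:=\ve^{-(1+1/q)/n}\ge1,\qquad\rho:=e^{-u}\le1,\qquad d(y):=1-|y| .$$
Until the end of the proof, constants depend only on $p$, and never on $\ve$.

\subsection{Potentials and a barrier}

\begin{Lemma}\label{pot}
Let $g\in L^p(\Sigma)$ vanish outside $I_1$, and let $y\in I_1$.

a) If $R\le1$ and $g$ vanishes outside $I_R(y)$, then for $z\in D_R(y)$
$$|P[g](z)-P[g](y)|\le CT^nR^{n\beta}\|g\|_{L^p}\,(|z-y|/R)^\beta .$$

b) The function $P[g\,|\cdot-y|^{-n\beta}]$ is continuous, and on $\bar D_1$ its modulus is at most $CT^n\|g\|_{L^p}$.
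\end{Lemma}

\begin{proof}
a) Put $\zeta=(z-y)/R$ and $\delta=|\zeta|\in(0,1)$. By scaling and H\"older's inequality, the left side is at most
$$R^{n/q}\|g\|_{L^p}\,\big\|\log|\zeta-\cdot|-\log|\cdot|\,\big\|_{L^q(I_1)} .$$
On $I_{2\delta}$ each logarithm has $L^q$ norm at most $C\delta^{1/q}(1+|\log\delta|)$. Outside $I_{2\delta}$ their difference is at most $2\delta/|t|\le1$, so the integral of its $q$-th power is at most $C\delta(1+|\log\delta|)$. Finally $\delta^{1/q}(1+|\log\delta|)\le C\ve^{-1}\delta^\beta\le CT^n\delta^\beta$ and $R^{n/q}\le R^{n\beta}$.

b) Since $\beta q<1$, the density lies in $L^s$ for some $s>1$, which gives continuity. For $z\in\bar D_1$ and $t\in I_1$ we have $|\log|z-t||\le\log(4/|z'-t|)$, where $z'$ is the projection of $z$ on $\Sigma$. Splitting according to which of $|t-z'|$ and $|t-y|$ is smaller, we get
$$\int_{I_1}|\log|z-t||^q\,|t-y|^{-nq\beta}d\sigma\le C\int_0^2\Big(\log\frac4r\Big)^qr^{nq\ve-1}dr\le C\ve^{-q-1}=CT^{nq}.$$
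H\"older's inequality concludes the proof.
\end{proof}

In the rest of the proof $u$ is as in Theorem \ref{local}.

\begin{Lemma}\label{interior}
There is $C_1\ge2$ with the following property. Let $y\in\Sigma$, $D_R(y)\subset D_1$ and $A\ge2$. Assume that
$$\rho\le A\rho(y)\ \text{ in }D_R(y),\qquad\rho\ge\rho(y)/A\ \text{ on }I_R(y),\qquad ATR^\beta\le\rho(y).$$
Then $|u(z)-u(y)|\le C_1(\log A)\,(|z-y|/R)^\beta$ for $|z-y|\le R/2$.
\end{Lemma}

\begin{proof}
Let $g=h\chi_{I_R(y)}$. Then $\|g\|_{L^p}\le(A/\rho(y))^n\le(TR^\beta)^{-n}$. By Lemma \ref{pot} a), the function $W=P[g]-P[g](y)$ satisfies $|W(z)|\le C(|z-y|/R)^\beta$ in $D_R(y)$. The function $V=u-u(y)-W$ is harmonic in $D_R(y)$, vanishes at $y$, and is at least $-\log A-C$. Harnack's inequality gives $|V(z)|\le C(\log A)|z-y|/R$ for $|z-y|\le R/2$.
\end{proof}

The next lemma carries smallness of $\rho$ from one scale to all larger scales.

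\begin{Lemma}\label{barrier}
There is $C_2$ with the following property. Let $y\in I_1$, $0<r<d(y)$, $M\ge C_2T$ and $Md(y)^\beta\ge1$. If $\rho\le Mr^\beta$ in $\bar D_r(y)$, then
$$\rho(z)\le e^2M\max(|z-y|,r)^\beta\quad\text{for all }z\in\bar D_1 .$$
\end{Lemma}

\begin{proof}
Let $\psi=P[M^{-n}f\,|\cdot-y|^{-n\beta}]$. By Lemma \ref{pot} b), $|\psi|\le1$ on $\bar D_1$ if $C_2$ is large. In $U=D_1\setminus\bar D_r(y)$ consider
$$\phi(z):=-\log(M|z-y|^\beta)-1-\psi(z)\le-\log(M|z-y|^\beta).$$
The hypotheses give $\phi\le u$ on $\partial D_r(y)$ and $\phi\le0\le u$ on $\partial D_1$. In $U$ we have
$$-\Delta\phi=-\tfrac2nM^{-n}f\,|\cdot-y|^{-n\beta}\sigma\le-\tfrac2nfe^{n\phi}\sigma,\qquad-\Delta u\ge-\tfrac2nfe^{nu}\sigma .$$
Hence $\phi-u$ is subharmonic in the open set $\{\phi>u\}\cap U$. It vanishes on the boundary of this set, so the set is empty. Therefore $\rho\le e^{-\phi}\le e^2M|z-y|^\beta$ in $\bar U$.
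\end{proof}

\subsection{A Harnack-type inequality and proof of Theorem \ref{local}}

\begin{Proposition}\label{harnack}
There are constants $Q\ge2$ and $C$ such that
$$\rho(z)\le Q\rho(y)+CT\,\big(|z-y|/d(y)\big)^\beta\quad\text{for all }y\in I_1,\ z\in\bar D_1 .$$
\end{Proposition}

\begin{proof}
Fix $Q\ge2$ with $2e^3C_1\log(3Q)\le Q$. Let $H\ge0$ be the least constant such that
\begin{equation}\label{defH}
\rho(z)\le Q\rho(y)+H\big(|z-y|/d(y)\big)^\beta\quad\text{for all }y\in I_1,\ z\in\bar D_1 .
\end{equation}
It is finite, because $\rho$ is continuous and positive on $\bar D_1$. Suppose that
\begin{equation}\label{bigH}
H>(8+3Q+C_2)\,QT .
\end{equation}
We show that \eqref{defH} then holds with $H/2$, which is a contradiction.

\emph{Step 1: choice of a point.} Fix $y\in I_1$ and write $d=d(y)$. For $t\in I_1$ set
$$R(t):=d\,\big(Q\rho(t)/H\big)^{1/\beta}\le d/8 .$$
Start from $y_0=y$. If some $t\in I_{R(y_j)}(y_j)$ has $\rho(t)<\rho(y_j)/2$, put $y_{j+1}=t$. Since $\beta<1$ we have $R(y_{j+1})\le R(y_j)/2$, so all these points stay within $2R(y)\le d/4$ of $y$. As $\min\rho>0$, the process stops at some point $y'$. With $R:=R(y')\le R(y)$ we have
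$$|y'-y|\le2R(y),\qquad d(y')\ge\tfrac34d,\qquad\rho\ge\rho(y')/2\ \text{ on }I_R(y').$$

\emph{Step 2: $\rho$ is almost constant near $y'$.} By \eqref{defH} at the point $y'$, in $D_R(y')$ we have
$$\rho\le Q\rho(y')+\tfrac43H(R/d)^\beta\le3Q\rho(y').$$
Moreover $3QTR^\beta\le3Q^2T\rho(y')/H\le\rho(y')$ by \eqref{bigH}. So Lemma \ref{interior} applies at $y'$ with $A=3Q$. Define $r$ by $(r/R)^\beta=1/(C_1\log(3Q))$. Then $r\le R/2$, and in $\bar D_r(y')$
$$\rho\le e\rho(y')=Mr^\beta,\qquad M:=eC_1\log(3Q)\,\frac{H}{Qd^\beta}.$$

\emph{Step 3: larger scales.} By \eqref{bigH}, $M\ge C_2T$ and $Md(y')^\beta\ge1$. Lemma \ref{barrier} at $y'$ gives, for every $z\in\bar D_1$,
\begin{align*}
\rho(z)&\le e^2M\big(|z-y|+2R(y)\big)^\beta\le e^2M\big(|z-y|^\beta+2R(y)^\beta\big)\\
&=e^3C_1\log(3Q)\Big(\frac HQ\Big(\frac{|z-y|}{d}\Big)^\beta+2\rho(y)\Big)
\le\frac H2\Big(\frac{|z-y|}{d}\Big)^\beta+Q\rho(y).
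\end{align*}
Since $y$ was arbitrary, this is \eqref{defH} with $H/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
By Proposition \ref{harnack} there is $C_3\ge Q$ such that, with $H=C_3T$,
$$\rho(z)\le Q\rho(t)+H|z-t|^\beta\quad\text{for }t\in I_{3/4},\ z\in\bar D_1 .$$
Let $x,y\in I_{1/2}$ be distinct, with $\rho(x)\ge\rho(y)$. Define $R$ by $HR^\beta=\rho(x)/2$; then $R\le1/4$. Taking $t=x$ gives $\rho\le2Q\rho(x)$ in $D_R(x)$. Taking $z=x$ gives $\rho\ge\rho(x)/(2Q)$ on $I_R(x)$. Also $2QTR^\beta\le\rho(x)$. Thus Lemma \ref{interior} applies at $x$ with $A=2Q$.

If $|x-y|\le R/2$, it yields
$$\rho(x)-\rho(y)\le\rho(x)\,(u(y)-u(x))\le C\rho(x)(|x-y|/R)^\beta=2CH|x-y|^\beta .$$
If $|x-y|>R/2$, then $\rho(x)=2HR^\beta\le4H|x-y|^\beta$. In both cases
$$|\rho(x)-\rho(y)|\le C\ve^{-(1+1/q)/n}|x-y|^{1/q-\ve}.$$
Now choose $\ve^{-1}=2q(1+|\log|x-y||)$.
\end{proof}

\subsection{The mass at a singular point}

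\begin{Lemma}\label{atom}
Let $\mu$ be a finite signed measure with compact support in $\Sigma$, and let $a\in\Sigma$. Let $v$ be a function on $\Sigma$ such that $v-P[\mu]$ is essentially bounded near $a$.

a) If $e^{-v(x)}\le C\omega_n(|x-a|)$ near $a$, then $\mu(\{a\})\ge n\pi/q$.

b) If $e^{nv}\in L^s$ near $a$ for some $s\in[1,\infty)$, then $\mu(\{a\})\le n\pi/s$.
\end{Lemma}

\begin{proof}
For $t$ in a bounded subset of $\Sigma$, the mean of $\log\frac1{|\cdot-t|}$ over $I_r(a)$ lies between $-C$ and $\log\frac1r+C$. Divided by $\log\frac1r$, it tends as $r\to0$ to $1$ if $t=a$, and to $0$ otherwise. By dominated convergence, the mean $v_r$ of $v$ over $I_r(a)$ satisfies
$$v_r=\Big(\frac{\mu(\{a\})}{n\pi}+o(1)\Big)\log\frac1r .$$
In case a) we have $v_r\ge(\frac1q-o(1))\log\frac1r$. In case b) Jensen's inequality gives $e^{nsv_r}\le Cr^{-n}$, that is, $v_r\le\frac1s\log\frac1r+C$.
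\end{proof}

\section{Compactness and quantization in $S^1$}

For the proof of Theorem \ref{UI} we need to let the constant in \eqref{eq} vary. So we consider
\begin{equation}\label{eqw}
\lapfr w=Ve^w-c\ \text{ in }S^1,\qquad\min w=0,\qquad\|V\|_{L^p}\le b,\qquad\tfrac12\le c\le2 .
\end{equation}

\subsection{The a priori estimate}

\begin{Lemma}\label{circle}
Every solution of \eqref{eqw} satisfies
$$|e^{-w(z)}-e^{-w(z')}|\le C(p)(1+b)\,\omega(|z-z'|),\qquad\bar w\le C(p,b).$$
\end{Lemma}

\begin{proof}
Let $\tilde w\ge0$ be the extension \eqref{ext} of $w$ to $\C$. In every unit disk centred on $\R$, the function $u=\tilde w+\log(b+4)$ satisfies the hypotheses of Theorem \ref{local} with $n=1$ and $f=(|V|+2)/(b+4)$. This gives the first bound for nearby points. For distant points it is trivial, since $0<e^{-w}\le1$.

It follows that $w\le1$ on an arc $J$, centred at a minimum point, whose length depends only on $p$ and $b$. Take $0\le\varphi\in C_c^\infty(J)$ with $\int\varphi=1$, depending only on $p$ and $b$ up to a rotation. By \eqref{pv}, $\lapfr\varphi\le-\frac1{4\pi}$ outside $J$. Therefore
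$$\frac1{4\pi}\int_{S^1\setminus J}w\le-\int_{S^1\setminus J}w\,\lapfr\varphi=\int_Jw\,\lapfr\varphi-\int_J(Ve^w-c)\varphi\le C(p,b).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{apriori}]
Let $m=\min\lambda$. Then $w=\lambda-m$ solves \eqref{eqw} with $V=e^m\kappa$ and $b=e^m\|\kappa\|_{L^p}$. By Lemma \ref{circle}, the left side of \eqref{est} is at most $C(e^{-m}+\|\kappa\|_{L^p})$. If $b\ge1$, then $e^{-m}\le\|\kappa\|_{L^p}$. If $b<1$, then $\bar\lambda-m\le C(p,1)$, so $e^{-m}\le Ce^{-\bar\lambda}$.
\end{proof}

\subsection{Blow-up analysis}

\begin{Proposition}\label{blow}
Let $(w_k,V_k,c_k)$ solve \eqref{eqw} with a fixed $b$. Assume that $V_k\weak V$ in $L^p$ and $c_k\to c$. Then along a subsequence the following holds.

a) $e^{-w_k}\to e^{-w}$ uniformly, where $w\colon S^1\to[0,+\infty]$ is integrable. The set $B=\{w=+\infty\}$ is a Beurling--Carleson set, and $w_k\rightharpoonup w$ in $W^{1,s}_{\loc}(S^1\setminus B)$ for every finite $s\in(1,p]$.

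b) If $V^-e^w\in L^1$, then $B=\{a_1,\dots,a_N\}$ is finite, $Ve^w\in L^1$, $w_k\to w$ in $L^1$, and
$$\lapfr w=Ve^w-c+\sum_{j=1}^N\alpha_j\delta_{a_j},\qquad\alpha_j\ge\pi/q .$$
If $e^w\in L^q$, then $\alpha_j=\pi/q$.
\end{Proposition}

\begin{proof}
a) Lemma \ref{circle} and the Arzel\`a--Ascoli theorem give the uniform convergence. The same lemma bounds $w_k$ in $L^1$, so $w\in L^1$ by Fatou's lemma. Moreover
\begin{equation}\label{nearB}
e^{-w(z)}\le C\omega(|z-a|)\quad\text{for }a\in B,\ z\in S^1 .
\end{equation}
If $B\ne\emptyset$, this gives $-\log\dist(\cdot,B)\le2qw+C$. So $B$ is a Beurling--Carleson set, and in particular it is null.

Let $\chi\in C_c^\infty(S^1\setminus B)$ equal $1$ near a given compact set, and write
$$-\partial_\theta w_k=\mathcal H(\chi\lapfr w_k)+\mathcal H((1-\chi)\lapfr w_k).$$
The first term is bounded in $L^s$, since $w_k$ is bounded on the support of $\chi$. The second is bounded on the compact set, since $w_k$ is bounded in $L^1$ and the kernel of the Hilbert transform $\mathcal H$ is smooth off the diagonal. This proves a).

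b) \emph{Step 1: $\lapfr w$ is a measure.} Let $F$ be smooth, concave and nondecreasing, with $F(t)=t$ for $t\le1$ and $F$ constant for $t\ge2$. Set $F_j(t)=jF(t/j)$. By \eqref{kato},
$$\lapfr F_j(w_k)\ge F_j'(w_k)(V_ke^{w_k}-c_k).$$
The functions $F_j(w_k)$, $F_j'(w_k)$ and $F_j'(w_k)e^{w_k}$ are continuous functions of $e^{-w_k}\in[0,1]$, so they converge uniformly as $k\to\infty$. Hence
$$\lapfr F_j(w)\ge F_j'(w)(Ve^w-c).$$
As $j\to\infty$, $F_j(w)\to w$ in $L^1$ and $0\le F_j'(w)\uparrow1$ a.e. Testing with the constant $1$ shows that $V^+e^w\in L^1$. Passing to the limit, we get
\begin{equation}\label{defmu}
\lapfr w=Ve^w-c+\mu\quad\text{for a finite measure }\mu\ge0 .
\end{equation}

\emph{Step 2: $w_k$ does not concentrate.} Along a subsequence $w_kd\theta\weak w\,d\theta+\nu$, where $\nu\ge0$ is supported in $B$. Let $0\le\varphi\in C_c^\infty(S^1\setminus B)$. The equation for $w_k$ gives in the limit
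$$\int w\,\lapfr\varphi\,d\theta+\int\lapfr\varphi\,d\nu=\int(Ve^w-c)\varphi\,d\theta .$$
Comparing with \eqref{defmu} and using \eqref{pv}, we find
$$\int\varphi\,d\mu=\frac1\pi\int_B\int_{S^1}\frac{\varphi(z)}{|z-\zeta|^2}\,|dz|\,d\nu(\zeta).$$
Let $\varphi\uparrow\chi_{S^1\setminus B}$. The left side stays bounded. Since $B$ is null, the inner integral tends to $+\infty$ for every $\zeta\in B$. Thus $\nu=0$, and then $\mu$ is supported in $B$. Now $0\le w_k\to w$ a.e. and $\int w_k\to\int w$, so $w_k\to w$ in $L^1$.

\emph{Step 3: the masses.} We have $w-\bar w=G*\lapfr w$, with $G$ as in \eqref{green}. So Lemma \ref{atom} applies with $n=1$ in the angular variable. By \eqref{nearB}, $\mu(\{a\})\ge\pi/q$ for every $a\in B$. As $\mu$ is finite, so is $B$. If $e^w\in L^q$, part b) of the same lemma gives $\mu(\{a\})\le\pi/q$.
\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{UI}}

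\begin{proof}[Proof of Theorem \ref{main}]
We allow the constant $1$ in \eqref{eq} to be replaced by $c_k\in[\frac12,2]$ with $c_k\to c$. The only changes in the statement are that $\sum_j\alpha_j=2\pi c$ and $N\le2qc$ in i), and that $c$ replaces $1$ in \eqref{limit}.

Along a subsequence $m_k:=\min\lambda_k$ converges in $[-\infty,+\infty]$. If the limit is $+\infty$, we are in case iii). Otherwise Proposition \ref{blow} applies to $w_k=\lambda_k-m_k$ and $V_k=e^{m_k}\kappa_k$, and $\bar\lambda_k-m_k$ is bounded by Lemma \ref{circle}.

If $m_k$ has a finite limit $m$, the proposition gives ii), with $\lambda_\infty=w+m$ and $V=e^m\kappa_\infty$. Note that $e^{\lambda_\infty}\in L^q$ implies $\kappa_\infty e^{\lambda_\infty}\in L^1$.

If $m_k\to-\infty$, then $V=0$, so part b) of the proposition applies. It gives $w_k\to w$ in $L^1$ and $\lapfr w=\sum_j\alpha_j\delta_{a_j}-c$, with $\alpha_j\ge\pi/q$. Integrating, $\sum_j\alpha_j=2\pi c$. Finally $\lambda_k-\bar\lambda_k\to w-\bar w=G*\sum_j\alpha_j\delta_{a_j}$. This is i).
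\end{proof}

\begin{proof}[Proof of Theorem \ref{UI}]
We may assume that $\bar\lambda_k$ converges to a limit in $[-\infty,+\infty)$. Fix an integer $l\ge2$. By \eqref{ui} there is $A$ such that $\zeta_k:=\kappa_ke^{\lambda_k}\chi_{\{|\kappa_k|>A\}}$ satisfies $\|\zeta_k\|_{L^1}\le1/l$ for all $k$. Put $\psi_k=G*\zeta_k$. These functions have mean zero and are precompact in $L^1$, and $e^{\psi_k}$ is bounded in $L^l$ by \eqref{bm}. The function $\lambda_k':=\lambda_k-\psi_k$ solves
$$\lapfr\lambda_k'=\kappa_k'e^{\lambda_k'}-(1-\bar\zeta_k),\qquad\kappa_k':=\kappa_k\chi_{\{|\kappa_k|\le A\}}e^{\psi_k},$$
and $\kappa_k'$ is bounded in $L^l$. We apply Theorem \ref{main} with $p=l$, in the form just proved. We also arrange that $\psi_k$ converges in $L^1$ and a.e., and that $\zeta_k$ converges as a measure. By a diagonal argument, one subsequence serves for all $l$.

Suppose that $\bar\lambda_k$ is bounded. Then $\lambda_k=\lambda_k'+\psi_k$ converges a.e. to some $\lambda_\infty\in L^1$. Assume that $e^{\lambda_\infty}\in L^1$. On compact sets disjoint from the blow-up set of $\lambda_k'$, the sequence $e^{\lambda_k}$ is bounded in $L^l$, so it converges in $L^1$. The inequality $|\kappa_k'|e^{\lambda_k'}\le Ae^{\lambda_k}$ therefore passes to the limit and gives $\kappa_\infty'e^{\lambda_\infty'}\in L^1$. Hence \eqref{limit} holds for $\lambda_k'$, and $\lambda_k\to\lambda_\infty$ in $L^1$.

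In this situation, and also when $\bar\lambda_k\to-\infty$, we conclude that $\kappa_ke^{\lambda_k}=\kappa_k'e^{\lambda_k'}+\zeta_k$ converges in $\mathcal D'$ to a finite measure $\mu$. For each $l$, this measure is within $1/l$ in total variation of a measure of the form
$$g_l\,d\theta+\big(\text{finitely many atoms of mass at least }\pi(1-1/l)\big),\qquad g_l\in L^1,$$
and $g_l=0$ if $\bar\lambda_k\to-\infty$. Letting $l\to\infty$, we see that the singular part of $\mu$ is a finite sum of atoms of mass at least $\pi$.

If $\bar\lambda_k\to-\infty$, the absolutely continuous part vanishes. Since $\mu(S^1)=2\pi$, i) follows. Otherwise $\lapfr\lambda_\infty=\mu-1$, and Lemma \ref{atom} b) with $s=1$ shows that each atom has mass exactly $\pi$. Writing the absolutely continuous part as $\kappa_\infty e^{\lambda_\infty}$ gives ii).
\end{proof}

\section{Examples: proof of Theorem \ref{sharp}}

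Let $g$ be holomorphic and zero-free near $\bar D_1$. On $S^1$, the function $\lambda=-\log|g|$ solves \eqref{eq} with
\begin{equation}\label{kappag}
\kappa=|g|\,\re\Big(1-\frac{zg'}{g}\Big),\qquad\bar\lambda=-\log|g(0)| .
\end{equation}
In the notation of the introduction, $g=1/\Phi'$. For $0<\tau\le\frac12$ and $z\in\bar D_1$ set
$$\xi=1+\tau-z,\qquad\ell_1=\log\frac9\xi,\qquad\ell_2=\log\frac{9\xi}\tau,\qquad L=\ell_1+\ell_2=\log\frac{81}\tau .$$
We use principal branches throughout. Then $\re\ell_i\ge1$, $|\im\ell_i|\le\pi/2$ and $|\ell_i|\le CL$. Also $\ell_2/L\to1$ as $\tau\to0$, for $z\ne1$. On $S^1$ we have $|\xi|\simeq\tau+|\theta|$ for $|\theta|\le\pi$, and
\begin{gather}
\re\frac z\xi=-\frac12+\frac{2\tau+\tau^2}{2|\xi|^2},\qquad\frac{\tau}{|\xi|^2}\le\frac{C}{|\xi||\ell_2|^2},\qquad1\le\frac C{|\xi||\ell_1|^2},\label{e1}\\
\Big|\re\frac z{\xi\ell_i}\Big|\le\frac{|\re(z/\xi)|}{|\ell_i|}+\frac{C}{|\xi||\ell_i|^2},\label{e2}\\
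\int_{S^1}\frac{d\theta}{|\xi|}\le CL,\qquad\int_{S^1}\frac{d\theta}{|\xi||\ell_i|^a}\le C(a)\quad\text{for }a>1 .\label{e3}
\end{gather}
All constants are independent of $\tau$. Our sequences are obtained by letting $\tau\to0$. An index $j$ means evaluation at $z_j=\bar a_jz$.

\medskip
\noindent{\bf Part 1.} Let $\gamma_j=\alpha_j/\pi$, so that $\gamma_j\ge1/q$ and $\sum_j\gamma_j=2$. Take
$$g=L^{1-N}\prod_{j=1}^N\xi_j^{\gamma_j}\ell_{2,j}.$$
By \eqref{kappag} and \eqref{e1},
$$\kappa=|g|\sum_j\Big(\gamma_j\frac{2\tau+\tau^2}{2|\xi_j|^2}+\re\frac{z_j}{\xi_j\ell_{2,j}}\Big).$$
For each $j$ we have $|g|\le C|\xi_j|^{1/q}|\ell_{2,j}|$. With \eqref{e1} and \eqref{e2} this gives
$$|\kappa|\le C\sum_j\big(1+|\xi_j|^{-1/p}|\ell_{2,j}|^{-1}\big),$$
which is bounded in $L^p$ by \eqref{e3}, because $p>1$. Finally $g/L\to\prod_j(1-\bar a_jz)^{\gamma_j}$ away from the points $a_j$. So $\bar\lambda\to-\infty$, and $\lambda-\bar\lambda$ has the required limit.

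\medskip
\noindent{\bf Part 2.} For every Beurling--Carleson set $B$ there is a function $g_0\in C^\infty(\bar D_1)$, holomorphic in $D_1$, whose zero set in $\bar D_1$ is exactly $B$ (Carleson \cite{Ca} for finite smoothness, Taylor and Williams \cite{TW}). Take $g(z)=g_0((1-\tau)z)$. Then $|\kappa|\le|g|+|g'|\le C$, the mean $\bar\lambda$ is constant, and $e^{-\lambda}\to|g_0|$ uniformly.

\medskip
\noindent{\bf Part 3.} For $b>0$ let
$$g_b=L^{-b}\xi^{1/q}\ell_1^b\ell_2^b,\qquad m=\min(|\ell_1|,|\ell_2|).$$
Since $\max(|\ell_1|,|\ell_2|)\simeq L$, we have $|g_b|\simeq|\xi|^{1/q}m^b\le C$. Moreover
$$-\frac{zg_b'}{g_b}=\frac z\xi\Big(\frac1q-\frac b{\ell_1}+\frac b{\ell_2}\Big).$$
By \eqref{e1} and \eqref{e2}, on $S^1$
\begin{equation}\label{gb}
|g_b|\Big(1+\Big|\re\frac{zg_b'}{g_b}\Big|\Big)\le C|\xi|^{-1/p}m^{b-2},\qquad|g_b|^{-q}\le C|\xi|^{-1}m^{-bq}.
\end{equation}
Choose $b=\frac1q+\frac12$, so that $2-b>1/p$ and $bq>1$. By \eqref{e3}, the first expression in \eqref{gb} is bounded in $L^p$ and the second in $L^1$.

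Take $g(z)=\prod_jg_b(\bar a_jz)$. Each factor is bounded above, and it is bounded below away from its point $a_j$. Hence $\kappa$ is bounded in $L^p$ and $e^\lambda$ is bounded in $L^q$. As $\tau\to0$, $g_b$ tends to $(1-z)^{1/q}(\log\frac9{1-z})^b$, which vanishes only at $z=1$. So $\bar\lambda$ is bounded and the blow-up set is $\{a_1,\dots,a_N\}$.

\medskip
\noindent{\bf Part 4.} Take $g=\xi^\gamma$. Then $\bar\lambda$ is bounded, and $e^\lambda=|\xi|^{-\gamma}$ is bounded in $L^1$. By \eqref{e1},
$$0<\kappa e^\lambda=1-\frac\gamma2+\gamma\frac{2\tau+\tau^2}{2|\xi|^2}\weak1-\frac\gamma2+\pi\gamma\delta_1 .$$
Also $\kappa\le C|\xi|^{\gamma-1}$, which is bounded in $L^p$ if $\gamma>1/q$.

\medskip
\noindent{\bf Part 5.} Let $r$ be small, and take $g=g_b$ with $b=2$ and $\tau=r^2$. Then $L\simeq|\log r|$. By \eqref{gb} and \eqref{e3}, $\|\kappa\|_{L^p}+e^{-\bar\lambda}\le CL^{1/p}$. We have $|g(1)|\le Cr^{2/q}$, whereas $|g(z)|\simeq r^{1/q}L^2$ at the points $z\in S^1$ with $|z-1|=r$. Therefore
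$$\frac{|e^{-\lambda(z)}-e^{-\lambda(1)}|}{\|\kappa\|_{L^p}+e^{-\bar\lambda}}\ge C^{-1}r^{1/q}L^{2-1/p}\simeq\omega(r).$$
This completes the proof of Theorem \ref{sharp}.\hfill$\square$

\section{The equations in $\R$ and in the plane}

\begin{proof}[Proof of Theorem \ref{flat}]
We use the notation of Section 2. Extend $h_k=K_ke^{nu_k}$ by zero to $\Sigma$; it is bounded in $L^1$. Define
$$v_k(z):=\frac1{n\pi}\int_\Sigma\log\Big(\frac{1+|t|}{|z-t|}\Big)h_k(t)\,d\sigma(t),\qquad z\in\C .$$
By Minkowski's inequality, $v_k$ is bounded in $L^1_{\loc}(\C)$ and in $L^2_{\loc}(\Sigma)$. The function $\eta_k:=u_k-v_k$ on $\Omega$ is harmonic if $n=2$. If $n=1$ it is constant, because $\lapfr v_k=h_k$ and every function in $L_{\frac12}(\R)$ annihilated by $\lapfr$ is constant \cite[Section 5]{DMR}.

Since $\eta_k^+\le e^{nu_k}+|v_k|$, the functions $\eta_k$ are locally uniformly bounded above. Along a subsequence they converge locally uniformly, either to a finite limit or to $-\infty$. In both cases $V_k:=K_ke^{n\eta_k}$ is bounded in $L^p_{\loc}(\Omega)$, and $h_k=V_ke^{nv_k}$.

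Fix a disk $D=D_{2R}(x_0)$ with $x_0\in\Omega$ and $\bar D\cap\Sigma\subset\Omega$. Each $v_k$ is continuous in $D$ (see the appendix). The potentials $\psi_k=P[|V_k|\chi_D]$ satisfy $|\psi_k|\le S$ in $D$, with $S$ independent of $k$. Where $v_k<0$ we have
$$-\Delta(v_k+\psi_k)=\tfrac2n(V_ke^{nv_k}+|V_k|)\sigma\ge0 .$$
Hence $\min(v_k+\psi_k,-S)$ is superharmonic in $D$. The mean value inequality and the $L^1$ bound give $v_k\ge-C$ in $\bar D_R(x_0)$. So Theorem \ref{local} applies to $v_k(x_0+R\,\cdot)+C'$, for a large constant $C'$ independent of $k$. Along a subsequence, $e^{-v_k}\to\rho$ locally uniformly in $\Omega$, and $\rho$ has locally the modulus of continuity $C\omega_n$.

We may also assume that $h_k\sigma\weak\hat\mu$ on $\Sigma$, so that $\mu=\hat\mu|_\Omega$. The kernel defining $v_k$ tends to $0$ as $|t|\to\infty$. Hence $v_k$ converges in $\mathcal D'(\Sigma)$ to the function $v$ given by the same formula with $\hat\mu$ in place of $h_k\sigma$. By the $L^2_{\loc}$ bound, $v=-\log\rho$ a.e. in $\Omega$, and $v_k\to v$ in $L^1_{\loc}(\Omega)$.

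Let $B=\{\rho=0\}$. Lemma \ref{atom} a) gives $\mu(\{a\})\ge n\pi/q$ for each $a\in B$, so $B$ is finite. Outside $B$ the functions $v_k$ converge locally uniformly. If $\eta_k\to-\infty$, this proves ii).

If $\eta_k\to\eta$, then $u_k\to u_\infty:=v+\eta$. We have $(-\Delta)^{\frac n2}u_\infty=\mu$, and $\mu=K_\infty e^{nu_\infty}$ in $\Omega\setminus B$. By Fatou's lemma $e^{nu_\infty}\in L^q$, so Lemma \ref{atom} b) gives $\mu(\{a\})\le n\pi/q$. This proves i).
\end{proof}

\appendix
\section{Standard facts on the half-Laplacian}

We refer to \cite[Section 3.1 and Appendix A]{DMR} for the formulas below. On $S^1$, $\lapfr=\mathcal H\partial_\theta$ multiplies the $l$-th Fourier coefficient by $|l|$. It is the normal derivative of the harmonic extension to the disk, and for smooth $w$
\begin{equation}\label{pv}
\lapfr w(z)=\frac1\pi\,\mathrm{P.V.}\!\int_{S^1}\frac{w(z)-w(\zeta)}{|z-\zeta|^2}\,|d\zeta| .
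\end{equation}
If $F$ is smooth and concave, \eqref{pv} gives the inequality of \cite{CC}:
\begin{equation}\label{kato}
\lapfr F(w)\ge F'(w)\,\lapfr w .
\end{equation}
By mollification, it holds in $\mathcal D'$ whenever $w$ is continuous and $\lapfr w\in L^1$. For such $w$, the even harmonic extension
\begin{equation}\label{ext}
\tilde w(x+iy)=\sum_{l\in\mathbb Z}\hat w(l)\,e^{ilx-|l||y|}\quad(y\ne0),\qquad\tilde w(x)=w(e^{ix}),
\end{equation}
is continuous in $\C$. It satisfies $\tilde w\ge\min w$ and $-\Delta\tilde w=2(\lapfr w)\,\sigma$, where $\sigma$ is Lebesgue measure on $\R$.

If $w\in L^1$ and $\lapfr w$ is a measure, then
\begin{equation}\label{green}
w-\bar w=G*\lapfr w,\qquad G(\theta)=-\frac1\pi\log|1-e^{i\theta}| .
\end{equation}
Convolution with $G$ is compact from measures to $L^1$. The Br\'ezis--Merle inequality on $S^1$ gives
\begin{equation}\label{bm}
\int_{S^1}e^{s|G*\zeta|}\,d\theta\le C\quad\text{whenever }s>0\text{ and }s\|\zeta\|_{L^1}\le1 .
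\end{equation}

Let $\lambda$ solve \eqref{eq}, with any constant in place of $1$. Splitting $\lapfr\lambda$ into a bounded function and a function of small $L^1$ norm, we deduce from \eqref{bm} that $e^\lambda\in L^s$ for all $s<\infty$. If $\kappa\in L^p$, then $\lapfr\lambda\in L^s$ for some $s>1$, and so $\lambda$ is continuous. The same argument applies locally to the potentials $v_k$ of Section 5, using the corresponding inequalities of \cite[Section 5]{DMR} for $n=1$ and \cite[Theorem 1]{BM} for $n=2$. It shows that $h_k\in L^s_{\loc}(\Omega)$ for some $s>1$, so that $v_k$ is continuous.

\begin{thebibliography}{99}
\bibitem{Ah} \textsc{L. V. Ahlfors}, \emph{An extension of Schwarz's lemma}, Trans. Amer. Math. Soc. \textbf{43} (1938), 359--364.
\bibitem{BM} \textsc{H. Br\'ezis, F. Merle}, \emph{Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions}, Comm. Partial Differential Equations \textbf{16} (1991), 1223--1253.
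\bibitem{Ca} \textsc{L. Carleson}, \emph{Sets of uniqueness for functions regular in the unit circle}, Acta Math. \textbf{87} (1952), 325--345.
\bibitem{CL} \textsc{J. Chen, Y. Li}, \emph{Uniform convergence of metrics on Alexandrov surfaces with bounded integral curvature}, arXiv:2208.05620.
\bibitem{Chen} \textsc{X. Chen}, \emph{Weak limits of Riemannian metrics in surfaces with integral curvature bound}, Calc. Var. \textbf{6} (1998), 189--226.
\bibitem{CC} \textsc{A. C\'ordoba, D. C\'ordoba}, \emph{A pointwise estimate for fractionary derivatives with applications to partial differential equations}, Proc. Natl. Acad. Sci. USA \textbf{100} (2003), 15316--15317.
\bibitem{DM} \textsc{F. Da Lio, L. Martinazzi}, \emph{The nonlocal Liouville-type equation in $\R$ and conformal immersions of the disk with boundary singularities}, Calc. Var. \textbf{56} (2017); arXiv:1607.03525.
\bibitem{DMR} \textsc{F. Da Lio, L. Martinazzi, T. Rivi\`ere}, \emph{Blow-up analysis of a nonlocal Liouville-type equation}, Anal. PDE \textbf{8} (2015), 1757--1805; arXiv:1503.08701.
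\bibitem{IN} \textsc{O. Ivrii, A. Nicolau}, \emph{Beurling--Carleson sets, inner functions and a semilinear equation}, Anal. PDE \textbf{17} (2024), 2585--2618.
\bibitem{JLMR} \textsc{A. Jevnikar, R. L\'opez-Soriano, M. Medina, D. Ruiz}, \emph{Blow-up analysis of conformal metrics of the disk with prescribed Gaussian and geodesic curvatures}, arXiv:2004.14680.
\bibitem{LS} \textsc{Y. Y. Li, I. Shafrir}, \emph{Blow-up analysis for solutions of $-\Delta u=Ve^u$ in dimension two}, Indiana Univ. Math. J. \textbf{43} (1994), 1255--1270.
\bibitem{LT} \textsc{C.-S. Lin, G. Tarantello}, \emph{When ``blow-up'' does not imply ``concentration'': a detour from Br\'ezis--Merle's result}, C. R. Math. Acad. Sci. Paris \textbf{354} (2016), 493--498.
\bibitem{PQS} \textsc{P. Pol\'a\v cik, P. Quittner, P. Souplet}, \emph{Singularity and decay estimates in superlinear problems via Liouville-type theorems, I}, Duke Math. J. \textbf{139} (2007), 555--579.
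\bibitem{TW} \textsc{B. A. Taylor, D. L. Williams}, \emph{Ideals in rings of analytic functions with smooth boundary values}, Canad. J. Math. \textbf{22} (1970), 1266--1283.
\end{thebibliography}
\end{document}
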